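\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\df}[1]{{\bf\em #1}}

\title{The triangle-free $2$-matching polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the convex hull of the triangle-free simple $2$-matchings of a graph. A complete linear description of this polytope was known for subcubic graphs (Hartvigsen and Li) and, with additional variables, for edge-disjoint forbidden triangles (Kobayashi). We give one for all graphs and all sets of forbidden triangles.

The description equips every vertex with a probability distribution on the sets of at most two incident edges. These distributions are subject to three inequalities for each forbidden triangle and to one family of parity inequalities. We obtain as consequences a description of the triangle-free $2$-factor polytope and a min-max formula for the maximum weight of a triangle-free $2$-matching. The main step is a proof that overlapping triangles can be replaced by penalties on single edges, which are then paid for by the slack of blossom inequalities.

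We also show that, in the edge variables alone, exponentially large coefficients are necessary already for graphs of maximum degree $4$. For subcubic graphs the coefficients $0,1,2$ are known to suffice.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph on $n$ vertices. A (simple) \emph{$2$-matching} is a set $M\subseteq E$ in which all degrees are at most two, and a \emph{$2$-factor} is one in which all degrees equal two. Given a set $\T$ of triangles of $G$, we call $M$ \emph{$\T$-free} if it contains no member of $\T$. When $\T$ consists of all triangles, we call $M$ \emph{triangle-free}. A largest triangle-free $2$-matching can be found by the algorithms of Hartvigsen \cite{Hart84,Hart24} and Paluch \cite{Paluch}.

Our subject is the convex hull $P(G,\T)$ of the $\T$-free $2$-matchings. For $\T=\emptyset$ it was described by Edmonds \cite{Edmonds} in 1965. If an edge may be taken twice, triangles are easy to exclude, as shown by Cornu\'ejols and Pulleyblank \cite{CP} in 1980. For simple $2$-matchings only partial answers have been available. Cunningham and Wang \cite{CW} found a large class of facets of the triangle-free $2$-factor polytope. Hartvigsen and Li \cite{HL} gave a complete description for subcubic graphs, see also B\'erczi \cite{Berczi}. Kobayashi \cite{Kob} represented the polytope as a projection of an explicit system under the assumption that no two triangles of $\T$ have a common edge.

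\medskip
{\em Motivation.} The triangle-free $2$-factor polytope is the first step from the $2$-factor polytope towards the traveling salesman polytope \cite{CW}. It is also the last step at which a good description can be expected, since optimization becomes NP-hard once cycles of length four are excluded as well \cite{Vorn}. Triangle-free $2$-matchings provide the lower bounds in approximation algorithms for $(1,2)$-TSP \cite{AMP} and for $2$-edge-connected spanning subgraphs \cite{Bosch54}. The graphs in these settings have no bound on degrees or on the overlap of triangles.

\medskip
{\em Our results.} Let $E(v)$ be the set of edges incident to $v$. A \emph{state} of $v$ is a subset of $E(v)$ with at most two elements. In addition to the edge variables $x(e)$ we use a variable $z_v(I)$ for each vertex $v$ and each state $I$ of $v$. For a vertex $v$ of a triangle $t$ and for a set $S\subseteq E$ we write
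\[
z_v(t)=z_v(t\cap E(v)),\qquad p_v(S)=\sum_{I:\ |I\cap S|=1}z_v(I).
\]
The system is as follows.
\begin{align}
&z_v\ge 0,\quad \sum_I z_v(I)=1,\quad \sum_{I\ni e}z_v(I)=x(e) &&(v\in V,\ e\in E(v)),\label{loc}\\
&z_a(t)+z_b(t)\le x(ab) &&(t\in\T,\ ab\in t),\label{tri}\\
&\sum_{v\in U}\bigl(1-p_v(S)\bigr)+\sum_{v\notin U}p_v(S)\ge 1 &&(S\subseteq E,\ U\subseteq V,\ |U|\text{ odd}).\label{par}
\end{align}
Inequality \eqref{tri} says that an edge of $t$ cannot be continued within $t$ at both of its ends. Inequality \eqref{par} says that the vertices of odd degree in $M\cap S$ cannot form the odd set $U$.

\begin{theorem}\label{main}
Let $G$ be any simple graph and $\T$ any set of triangles of $G$. A vector $x\in\mathbb{R}^E$ belongs to $P(G,\T)$ if and only if \eqref{loc}--\eqref{par} hold for some $z$.
\end{theorem}

Adding the equations $x(E(v))=2$ gives the convex hull of the $\T$-free $2$-factors. There are $O(n^3)$ variables. The number of inequalities is exponential, and no polynomial-size system exists, because every matching polytope is a face of some $P(G,\T)$ \cite{Roth}. By duality we get a weighted min-max formula for arbitrary graphs (Corollary \ref{minmax}). Our results are structural, and we do not give a separation algorithm for \eqref{par}.

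The second theorem shows what happens when $z$ is eliminated. In subcubic graphs the coefficients $0,1,2$ suffice \cite{HL}, but this changes completely at degree four. Let $\theta_1=\theta_2=1$ and $\theta_{i+2}=\theta_{i+1}+\theta_i$ be the Fibonacci numbers.

\begin{theorem}\label{fib}
For every $k\ge3$ there is a graph with $3k+6$ vertices and maximum degree $4$ whose triangle-free $2$-matching polytope has a facet-defining inequality with two positive coefficients of ratio at least $\theta_{k-2}$.
\end{theorem}

{\em Related work.} The closest result is that of Kobayashi \cite{Kob}, which allows arbitrary degree bounds and comes with a separation algorithm. He puts a distribution on each of the edge-disjoint triangles. He then strengthens the blossom inequalities by recording only the parity of the two edges in which a triangle crosses a cut. Our use of \eqref{par} extends this idea to arbitrary groups of edges at a vertex. For a fixed $S$, the inequalities \eqref{par} are those of Jeroslow's parity polytope \cite{Jer}.

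Our main tool is the decomposition theorem of Kobayashi and Noguchi \cite{KN}. A decomposition of the same kind, for the set of all triangles, is proved by Paluch \cite{Paluch}. In her algorithm the triangles that obstruct the search for an augmenting path are edge-disjoint at all times. The example in Section \ref{outline} shows that the polytope cannot be reduced to edge-disjoint families in a similar way. Approximation schemes have recently been given for weighted triangle-free $2$-matchings \cite{BGKN} and for square-free $2$-matchings \cite{NT}.

\section{Preliminaries}

All graphs are simple. We identify an edge set with its incidence vector, so edge sets can be added and subtracted. A triangle $t=(a,b,c)$ is the edge set $\{ab,ac,bc\}$. We write $\delta(W)$ for the set of edges with exactly one end in $W$, $\oplus$ for symmetric difference, and $[\,\cdot\,]$ for the indicator of a condition. By \eqref{loc}, $z_v$ is the distribution of a random state of $v$, and $\Pr_v$ refers to this distribution.

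An \df{instance} $(G,\beta,\T)$ consists of a graph, a function $\beta:V\to\{1,2\}$ and a set of triangles. A \df{pseudo-factor} is a vector $Y\in\mathbb{Z}^E$ with $Y(E(v))=\beta(v)$ for all $v$. It \df{contains} a triangle if it equals $1$ on its three edges. A \df{factor} is a pseudo-factor with entries in $\{0,1\}$. We denote by $Q(G,\beta,\T)$ the set of solutions $(x,z)$ of \eqref{loc}--\eqref{par} in which $z_v(I)=0$ whenever $|I|\ne\beta(v)$.

Let $\T(e)$ be the set of triangles of $\T$ that contain $e$. An edge $e$ is \df{shared} if $|\T(e)|\ge2$. A triangle of $\T$ is of \df{type $i$} if exactly $i$ of its edges are shared.

An \df{odd pair} is a pair $K=(W,F)$ with $W\subseteq V$, $F\subseteq\delta(W)$ and $\beta(W)+|F|$ odd. Its \df{slack} at $x$ is
\[
\sigma_K(x)=\sum_{e\in\delta(W)\setminus F}x(e)+\sum_{e\in F}(1-x(e))-1 .
\]
The slack at a pseudo-factor $Y$ is an even integer, since $Y(\delta(W))\equiv\beta(W)\pmod 2$. An edge of $\delta(W)$ is \df{wrong} for an edge set $M$ if it lies in $M\oplus F$. A factor $M$ thus has $\sigma_K(M)+1$ wrong edges.

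We rely on two known results.

\begin{fact}[Edmonds \cite{Edmonds}, see {\cite[Chapter 33]{Schrijver}}]\label{edm}
The convex hull of the factors is given by $0\le x\le1$, the equations $x(E(v))=\beta(v)$, and the blossom inequalities $\sigma_K(x)\ge0$ for all odd pairs $K$.
\end{fact}

\begin{fact}[Kobayashi and Noguchi \cite{KN}, Theorem 4 of the arXiv version]\label{kn}
Let $\mathcal S$ be a set of triangles and let $A,B$ be $\mathcal S$-free $2$-matchings. Then $A\oplus B$ can be partitioned into trails alternating between $A\setminus B$ and $B\setminus A$, so that $A\oplus P$ and $B\oplus P$ are $\mathcal S$-free $2$-matchings for each trail $P$ of the partition.
\end{fact}

\section{Exchange}

We need a form of Fact \ref{kn} that controls degrees and allows triangles to be present.

\begin{lemma}\label{exch}
Let $A,B$ be $2$-matchings and let $\deg_A(v)\ne\deg_B(v)$. There are $2$-matchings $A',B'$ such that:
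\begin{enumerate}
\item $A'+B'=A+B$;
\item $\deg_{A'}$ lies between $\deg_A$ and $\deg_B$ at every vertex, differs from $\deg_A$ at $v$, and $\|\deg_{A'}-\deg_A\|_1=2$;
\item each triangle is contained in at most as many of $A',B'$ as of $A,B$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each vertex $u$ attach $2-\max\{\deg_A(u),\deg_B(u)\}$ new pendant edges and add them to both $A$ and $B$. Apply Fact \ref{kn} with $\mathcal S$ equal to the set of triangles contained in neither $A$ nor $B$, and then delete the pendant edges.

For every trail $P$, the degrees of $u$ in $A\oplus P$ and $B\oplus P$ are at most $\max\{\deg_A(u),\deg_B(u)\}$ and add up to $\deg_A(u)+\deg_B(u)$. So they lie between $\deg_A(u)$ and $\deg_B(u)$. An alternating trail changes the degree vector of $A$ by a vector of $\ell_1$-norm $0$ or $2$. Over the whole partition these changes sum to $\deg_B-\deg_A$, so some trail $P$ changes the degree of $v$. The sets $A'=A\oplus P$ and $B'=B\oplus P$ satisfy points 1 and 2.

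Point 3 holds for the triangles of $\mathcal S$, and trivially for those contained in both $A$ and $B$. Any other triangle has an edge on which $A+B$ equals $1$, so it is contained in at most one of $A',B'$.
\end{proof}

We say that $A',B'$ are obtained by \df{exchanging $A$ and $B$ at $v$}.

\section{Outline}\label{outline}

We derive Theorem \ref{main} from the following statement on factors.

\begin{theorem}\label{core}
Let $(G,\beta,\T)$ be an instance and let $w\in\mathbb{R}^E$ satisfy $w(M)\ge0$ for every $\T$-free factor $M$. Then $w\cdot x\ge0$ for every $(x,z)\in Q(G,\beta,\T)$.
\end{theorem}

The coordinates of a factor, and those of $x$, sum to $\beta(V)/2$. Adding a constant to all weights therefore shows that the threshold $0$ may be replaced by any real number.

The following example shows the effect of overlap. Take an edge $ab$ and vertices $c_1,c_2,c_3$ adjacent to $a$ and $b$, all five with $\beta=2$. Attach to each $c_i$ a triangle $(c_i,u_i,v_i)$ with $\beta(u_i)=\beta(v_i)=1$. Let $\T$ consist of the triangles $t_i=(a,b,c_i)$. In any factor, $a$ and $b$ lie on some $t_i$ or on a $4$-cycle avoiding $ab$. Hence no $\T$-free factor uses $ab$. On the other hand, for every $j$ the all-$\frac12$ vector is the average of the factor containing $t_j$ and the factor whose $4$-cycle avoids $c_j$. So this vector lies in the polytope of every edge-disjoint subfamily of $\T$.

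Our system does exclude it. Inequality \eqref{par}, with $S$ and $U$ the edges and the vertices of $(c_i,u_i,v_i)$, forces $z_{c_i}(t_i)=x(ac_i)$. Then \eqref{tri} gives $z_a(t_i)=0$ for all $i$, and \eqref{loc} gives $x(ab)=0$.

We prove Theorem \ref{core} by induction on $|\T|$. A triangle that is irrelevant for $w$ is dropped. A triangle of type $0$ is removed by moving its three inequalities \eqref{tri} into the objective. If neither step applies, we treat all remaining triangles at once. Two consequences of \eqref{par} are needed first.

\subsection{Gadgets and cuts}

The first consequence is that solutions carry over to graphs in which vertices are replaced by gadgets. Its proof is in Section \ref{deferred}.

\begin{lemma}\label{lift}
Let $(x,z)$ satisfy \eqref{loc} and \eqref{par} in $G$. Let $G'=(V',E')$ be a graph whose vertices are partitioned into classes $V_v$, $v\in V$. Assume that an edge joins different classes $V_u,V_v$ only if $uv\in E$, and call such an edge a copy of $uv$.

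Suppose that for every $v$ and every $I$ with $z_v(I)>0$ we are given a set $X_v(I)$ of edges incident to $V_v$. Assume that it has degree at most two at each vertex of $V_v$, and that a copy of $e\in E(v)$ lies in it if and only if $e\in I$. For $u\in V_v$ let $z'_u$ be the distribution of $X_v(I)\cap E'(u)$ when $I$ is drawn from $z_v$. Then there is $x'$ such that $(x',z')$ satisfies \eqref{loc} and \eqref{par} in $G'$, and $x'$ equals $x(e)$ on every copy of $e$.
\end{lemma}

Let $t=(a,b,c)\in\T$ be such that $\beta(c)=2$ and neither $ac$ nor $bc$ is shared. To \df{split $t$ at $c$}, we move the edges of $E(c)\setminus t$ from $c$ to a new vertex $c^\circ$ with $\beta(c^\circ)=2$. We then add vertices $q,q'$ with $\beta=1$ and join each of them to $c$ and to $c^\circ$ by edges of weight zero. All members of $\T$ remain triangles. We call $c^\circ q$ the \df{marker} of this split.

\begin{observation}\label{split}
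Splitting has the following properties.
\begin{enumerate}
\item The old edges of a new factor form an old factor with the same weight and the same triangles of $\T$. Every old factor arises in this way.
\item A factor with both edges $ac,bc$ contains the marker, and a factor with neither does not. In a factor with exactly one of them, the marker can be avoided by interchanging $q$ and $q'$.
\item Every point of the old set $Q$ gives a point of the new one. The values of $x$ on old edges and all values $z_v(t')$, $t'\in\T$, are preserved, and the value of $x$ on the marker is $z_c(t)$.
\end{enumerate}
\end{observation}

\begin{proof}
If a factor has $j$ of the edges $ac,bc$, then it joins exactly $j$ of the vertices $q,q'$ to $c^\circ$. This gives points 1 and 2. For point 3 apply Lemma \ref{lift} with $V_c=\{c,c^\circ,q,q'\}$, completing each state of $c$ so that the marker is used only when $j=2$.
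\end{proof}

The second consequence is a strengthening of the blossom inequalities.

\begin{lemma}\label{cut}
Let $(x,z)\in Q(G,\beta,\T)$ and let $K=(W,F)$ be an odd pair. Assign each edge of $\delta(W)$ to one of its ends. Let $\omega_v$ be the number of edges assigned to $v$ that are wrong for the random state of $v$. Then
\[
\sigma_K(x)\ge 2\sum_{v\in V}{\Pr}_v[\omega_v\ge2].
\]
\end{lemma}

\begin{proof}
Let $S$ consist of the edges inside $W$ and the edges of $\delta(W)$ assigned to their end outside $W$. The edges assigned to $v$ form the set $E(v)\setminus S$ if $v\in W$, and the set $E(v)\cap S$ otherwise. Let $\varepsilon_v$ be $\beta(v)[v\in W]$ plus the number of edges of $F$ assigned to $v$. Then $|I\cap S|\equiv\omega_v+\varepsilon_v\pmod2$ for every state $I$ of size $\beta(v)$.

The set $U=\{v:\varepsilon_v\text{ is odd}\}$ has odd size, because $\sum_v\varepsilon_v=\beta(W)+|F|$. For these $S$ and $U$, inequality \eqref{par} reads $\sum_v\Pr_v[\omega_v\text{ is odd}]\ge1$. It remains to note that $\sigma_K(x)+1=\sum_v\mathbb{E}\,\omega_v$ and that $\omega_v\ge[\omega_v\text{ is odd}]+2[\omega_v\ge2]$.
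\end{proof}

\section{The induction in more detail}\label{detail}

\subsection{Main ideas}

Fix an instance, weights $w$ and a point $(x,z)$ as in Theorem \ref{core}. For $\T=\emptyset$ the theorem follows from Lemma \ref{cut} and Fact \ref{edm}. Let $\T\ne\emptyset$ and assume the theorem for all instances with fewer forbidden triangles. If its hypothesis survives the removal of a triangle from $\T$, we are done. So we may assume:
\begin{itemize}
\item[$(*)$] for every $t\in\T$, some factor of negative weight contains $t$ and no other triangle of $\T$.
\end{itemize}
In particular, $\beta=2$ on the vertices of all triangles of $\T$.

Suppose that there are no triangles of type $0$. We give each triangle a penalty, just large enough to make all factors nonnegative. We then move the penalty of each triangle onto a single edge. This produces a linear function, to which Fact \ref{edm} applies. The function overcharges $x$, and we have to recover the excess.

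Overlap is what makes this possible. Exchanging two factors whose triangles share an edge $e$ yields a pseudo-factor of very low value that uses $e$ twice. Hence any optimal dual solution puts a large multiplier on constraints violated by doubling $e$. By Lemma \ref{cut}, these constraints have enough slack at $x$ to cover the excess.

\subsection{Technical part}

\begin{lemma}\label{type0}
If $\T$ has a triangle $t=(a,b,c)$ of type $0$, then $w\cdot x\ge0$.
\end{lemma}

\begin{proof}
Let $\T'=\T\setminus\{t\}$. We write a vector $d\in\{0,1,2\}^{\{a,b,c\}}$ as $d_ad_bd_c$ and extend it by zeros to $V$. Put $\xi_{ab}(d)=(d_a+d_b-d_c)/2$ and define $\xi_{ac},\xi_{bc}$ symmetrically. Let
\[
H(d)=\sum_{e\in t}w(e)\xi_e(d)+\min\{w(A): A\subseteq E\setminus t\text{ is $\T'$-free},\ \deg_A=\beta-d\},
\]
where $\min\emptyset=\infty$. If $d$ is the degree vector of a set $J\subseteq t$, then $\xi_e(d)=[e\in J]$. As $t$ has no shared edge, $H(d)$ is then the least weight of a $\T'$-free factor that meets $t$ in $J$. Thus $H\ge0$ on the seven \emph{proper} vectors $000,110,101,011,211,121,112$, and $H(222)<0$ by $(*)$.

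For multipliers $\gamma_e\ge0$, $e\in t$, define
\[
h(d)=H(d)-\sum_{uv\in t}\gamma_{uv}\bigl(\xi_{uv}(d)-[d_u=2]-[d_v=2]\bigr).
\]
The expression multiplying $\gamma_{ab}$ equals $1$ at $110$, equals $0$ at the other proper vectors, and equals $-1$ at $222$. We show that $\gamma$ can be chosen so that $h\ge0$ at all these eight vectors.

If $H(110)=\infty$, take $\gamma_{ab}=-H(222)$ and $\gamma_{ac}=\gamma_{bc}=0$. The cases $H(101)=\infty$ and $H(011)=\infty$ are symmetric. Otherwise take $\gamma_{ab}=H(110)$, $\gamma_{ac}=H(101)$ and $\gamma_{bc}=H(011)$. Then $h\ge0$ on proper vectors and $h(110)=h(101)=h(011)=0$.

Exchanging sets that attain $H(d)$ and $H(d')$ replaces $d,d'$ by two vectors that lie between them and have the same sum. The sum of the two values of $H$ does not increase. Neither does the sum of the values of $h$, because $h-H$ is a sum of convex functions of single coordinates. The possible outcomes of three such exchanges are:
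\begin{center}
\begin{tabular}{ccl}
pair & at & resulting pair\\ \hline
$222,\ 110$ & $c$ & $\{211,121\}$ or $\{220,112\}$\\
$220,\ 101$ & $b$ & $\{110,211\}$ or $\{200,121\}$\\
$200,\ 011$ & $a$ & $\{110,101\}$ or $\{000,211\}$
\end{tabular}
\end{center}
If $h(222)<0$, the first row gives $h(220)<0$ and the second gives $h(200)<0$. The third then gives a proper vector with $h<0$, a contradiction. So $h(222)\ge0$.

Now split $t$ at all three vertices. Decrease the weight of each $e\in t$ by $\gamma_e$, and give the marker at $v$ the weight $\sum_{e\in t\cap E(v)}\gamma_e$. By Observation \ref{split}, a $\T'$-free factor whose intersection with $t$ has degree vector $d$ now has weight at least $h(d)\ge0$. The induction hypothesis, applied to the point from Observation \ref{split}, gives
\[
w\cdot x-\sum_{uv\in t}\gamma_{uv}\bigl(x(uv)-z_u(t)-z_v(t)\bigr)\ge0 .
\]
Together with \eqref{tri} this proves the lemma.
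\end{proof}

From now on every triangle of $\T$ has a shared edge. We split each triangle $t$ of type $1$ at the vertex $c$ opposite its shared edge and denote the marker by $m_t$. By Observation \ref{split} all our assumptions, the types of the triangles and the value $w\cdot x$ are preserved. We keep the old notation for the new instance and the new point, so $x(m_t)=z_c(t)$. For $t$ of type $2$, the \df{marker} $m_t$ is the edge of $t$ that is not shared. In both cases a factor containing $t$ contains $m_t$. Type $3$ will be ruled out in Lemma \ref{alone}.

Choose \df{penalties} $\pi_t\ge0$, $t\in\T$, of minimum sum subject to
\[
w(M)+\sum_{t\in\T,\ t\subseteq M}\pi_t\ge0\quad\text{for every factor }M .
\]
This program is feasible because $\T$-free factors are nonnegative. By $(*)$ all penalties are positive. For a shared edge $e$, let $\Pi_e$ be the sum of the two largest penalties in $\T(e)$.

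Let $R\subseteq\T$ be a set of triangles of types $1$ and $2$. For a pseudo-factor $Y$ define
\[
\varphi_R(Y)=w\cdot Y+\sum_{t\in R}\pi_t\,Y(m_t)+\sum_{t\in\T\setminus R}\pi_t\,[Y\text{ contains }t].
\]
For every factor $M$ we have
\begin{equation}\label{excess}
\varphi_R(M)=\varphi_\emptyset(M)+\sum_{t\in R}\pi_t\,[m_t\in M,\ t\not\subseteq M]\ \ge\ \varphi_\emptyset(M)\ \ge\ 0 .
\end{equation}
A factor $M$ is \df{$R$-tight} if $\varphi_R(M)=0$. The set $R$ is \df{good} if every triangle of $\T$ is contained in some $R$-tight factor. The empty set is good, since otherwise some penalty could be decreased. Our aim is to show that $\T$ itself is good.

Only the last sum in $\varphi_R$ is nonlinear. When two pseudo-factors are replaced by two others with the same sum, the total of $\varphi_R$ therefore changes only by the penalties of the triangles of $\T\setminus R$ that are gained or lost. An exchange gains no triangle, by Lemma \ref{exch}. We use both remarks in each of the next four proofs.

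\begin{lemma}\label{double}
Let $R$ be good and let $e=ab$ be shared. There is a $2$-matching $A_e$ with no edge at $a$ or $b$ such that $D_e=A_e+2e$ is a pseudo-factor and $\varphi_R(D_e)\le-\Pi_e$.
\end{lemma}

\begin{proof}
Let $t=(a,b,c)$ and $t'=(a,b,c')$ be distinct triangles of $\T(e)$ with $\pi_t+\pi_{t'}=\Pi_e$. Let $M\supseteq t$ and $M'\supseteq t'$ be $R$-tight factors. The degrees of $A=M-t$ and $B=M'-t'$ differ only at $(c,c')$, where they are $(0,2)$ and $(2,0)$. Exchange $A$ and $B$ at $c$. The degrees of $A'$ at $(c,c')$ are $(1,1)$ or $(2,2)$.

In the first case $A'+ca+ab+bc'$ and $B'+c'a+ab+bc$ are factors with sum $M+M'$. The triangles $t,t'$ are lost and none is gained. The total of $\varphi_\emptyset$ becomes negative, which contradicts \eqref{excess}.

In the second case put $A_e=A'$, and let $Z$ be $B'$ together with the $4$-cycle $(a,c,b,c')$. Then $Z$ is a factor and $D_e+Z=M+M'$, so
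\[
\varphi_R(D_e)+\varphi_R(Z)\le-\pi_t[t\notin R]-\pi_{t'}[t'\notin R].
\]
If $t\in R$, then $m_t\in Z$, because $Z$ contains $ac$ and $bc$. The same holds for $t'$. As $Z$ contains neither triangle, \eqref{excess} gives $\varphi_R(Z)\ge\pi_t[t\in R]+\pi_{t'}[t'\in R]$. The lemma follows.
\end{proof}

\begin{lemma}\label{minus}
Let $R$ be good and let $t=(a,b,c)\in\T$ have shared edges $ab$ and $ac$. There is a $2$-matching $A_t$, avoiding $bc$ and all edges at $a$, such that $C_t=A_t+ab+ac-bc$ is a pseudo-factor and
\[
\varphi_R(C_t)\le-\Pi_{ab}-\Pi_{ac}+\pi_t[t\notin R].
\]
\end{lemma}

\begin{proof}
Take $A=A_{ab}$ and $B=A_{ac}$ from Lemma \ref{double}. Neither contains an edge of $t$. Their degrees differ only at $(b,c)$, where they are $(0,2)$ and $(2,0)$. Exchange them at $b$.

If $A'$ has degrees $(1,1)$ at $(b,c)$, then $A'+ab+ac$ and $B'+ab+ac$ are factors with sum $D_{ab}+D_{ac}$. No triangle is gained, so their total of $\varphi_R$ is negative, a contradiction.

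Hence $A'$ has degrees $(2,2)$ there, and $B'+t$ is a factor. Put $A_t=A'$. Then $C_t+(B'+t)=D_{ab}+D_{ac}$, and the only triangle gained is $t$. Since $\varphi_R(B'+t)\ge0$, we get the bound.
\end{proof}

\begin{lemma}\label{alone}
Let $t=(a,b,c)\in\T$ have shared edges $ab$ and $ac$. Then no $\emptyset$-tight factor $M$ satisfies $M\cap t=\{bc\}$. Consequently, there is no triangle of type $3$.
\end{lemma}

\begin{proof}
Suppose that $M$ is such a factor. Let $A=M-bc$, and let $B=A_t$ be given by Lemma \ref{minus} for $R=\emptyset$. Neither contains an edge of $t$. Their degrees differ only at $(a,b,c)$, where they are $(2,1,1)$ and $(0,2,2)$. Exchange them at $a$. Up to the symmetry between $b$ and $c$, the degrees of $A'$ are $(0,1,1)$ or $(1,2,1)$.

In the first case let $M_1=A'+ab+ac$ and $M_2=B'$. In the second let $M_1=A'+ac$ and $M_2=B'+ab$. In both cases $M_1,M_2$ are factors with sum $M+C_t$, and neither contains $bc$. At most one triangle through $ab$ and at most one through $ac$ is gained, and these differ from $t$. Their penalties are at most $\Pi_{ab}-\pi_t$ and $\Pi_{ac}-\pi_t$. Hence
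\[
\varphi_\emptyset(M_1)+\varphi_\emptyset(M_2)\le\varphi_\emptyset(C_t)+\Pi_{ab}+\Pi_{ac}-2\pi_t\le-\pi_t<0,
\]
a contradiction.

If $bc$ belonged to another triangle $t'\in\T$, then an $\emptyset$-tight factor containing $t'$ would meet $t$ exactly in $bc$. So $t$ is of type $2$.
\end{proof}

\begin{lemma}\label{good}
The set $\T$ is good.
\end{lemma}

\begin{proof}
We show that if $R$ is good and $t\in\T\setminus R$, then $R^+=R\cup\{t\}$ is good. Fix $t^*\in\T$ and an $R$-tight factor $M\supseteq t^*$. We look for an $R^+$-tight factor containing $t^*$. By \eqref{excess}, $M$ is one unless $m_t\in M$ and $t\not\subseteq M$, so assume this.

If $t$ is of type $1$ and $M$ has exactly one of its two unshared edges, we remove the marker as in Observation \ref{split} and are done. In all other cases we can write $t=(a,b,c)$ so that $ab$ is shared and $M\cap t=\{ac,bc\}$. For type $1$ this follows from Observation \ref{split}, and for type $2$ from Lemma \ref{alone}.

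Let $au$ and $bv$ be the other edges of $M$ at $a$ and $b$. Then $u,v\notin\{a,b,c\}$, and possibly $u=v$. Put $A=M-ac-bc-au-bv$ and $B=A_{ab}$. No triangle of $M$ passes through $a$ or $b$, so $t^*\subseteq A$. Writing $\chi$ for unit vectors, we have $\deg_B-\deg_A=2\chi_c+\chi_u+\chi_v$. Exchange $A$ and $B$ at $c$.

Suppose that $\deg_{A'}-\deg_A=\chi_c+\chi_u$. Then $A'+ca+ab+bv$ and $B'+ua+ab+bc$ are factors with sum $M+D_{ab}$. No triangle is gained, so their total of $\varphi_R$ is negative, a contradiction. The case $\chi_c+\chi_v$ is symmetric.

Thus $\deg_{A'}-\deg_A=2\chi_c$, and
\[
M_1=A'+ua+ab+bv,\qquad M_2=B'+t
\]
are factors with sum $M+D_{ab}$. The triangles gained are $t$ and, if $u=v$, the triangle $(a,b,u)$. They contribute at most $\Pi_{ab}$, while $\varphi_R(M)+\varphi_R(D_{ab})\le-\Pi_{ab}$. By \eqref{excess}, both $M_1$ and $M_2$ are $R$-tight, and no triangle of $\T\setminus R$ is lost.

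Both factors are in fact $R^+$-tight. Indeed, $M_2$ contains $t$, and $M_1$ avoids $m_t$ because it contains neither $ac$ nor $bc$. If $t^*\notin R$, then $t^*$ is not lost and so lies in $M_1$ or $M_2$. If $t^*\in R$, then $m_{t^*}\in M$, so $m_{t^*}\in M_i$ for some $i$. As $M_i$ is $R$-tight, \eqref{excess} gives $t^*\subseteq M_i$.
\end{proof}

\section{Completeness and size of coefficients}

\begin{proof}[Proof of Theorem \ref{core}]
We continue with the instance of Section \ref{detail}. The function
\[
\varphi(Y)=\varphi_\T(Y)=w\cdot Y+\sum_{t\in\T}\pi_tY(m_t)
\]
is linear, and we have to show that $\varphi(x)\ge\sum_t\pi_tx(m_t)$.

By \eqref{excess} and Lemma \ref{good}, the minimum of $\varphi$ over all factors is $0$, and each $t\in\T$ is contained in a factor $M_t$ attaining it. By Fact \ref{edm} and linear programming duality there are $r_e,s_e,y_K\ge0$ such that
\begin{equation}\label{dual}
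\varphi(Y)=\sum_e r_eY(e)+\sum_e s_e(1-Y(e))+\sum_K y_K\sigma_K(Y)
\end{equation}
for all $Y\in\mathbb{R}^E$ satisfying the equations $Y(E(v))=\beta(v)$. Below we consider only odd pairs with $y_K>0$. Substituting $M_t$ into \eqref{dual} shows that $r_e=0$ for $e\in t$, and that $M_t$ has exactly one wrong edge for each such pair.

Let $K=(W,F)$, let $e\in F$ be shared and let $t\in\T(e)$. Exactly one other edge of $t$ lies in $\delta(W)$. We denote it by $f_K(e,t)$. We call $e$ \df{critical} for $K$ if $f_K(e,t)\notin F$ for some $t\in\T(e)$.

\begin{claim}\label{c1}
If $e$ is critical for $K$, then for every $t\in\T(e)$ the only edge of $F$ incident to a vertex of $t$ is $e$.
\end{claim}

\begin{proof}
First let $f_K(e,t)\notin F$. This edge is then the unique wrong edge of $M_t$, so $F\subseteq M_t$. Since $t$ is a component of $M_t$, an edge of $F$ incident to a vertex of $t$ belongs to $t$, and hence equals $e$. For any other $t'\in\T(e)$, the edge $f_K(e,t')$ is incident to an end of $e$. It is therefore not in $F$, and the same argument applies to $t'$.
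\end{proof}

For $e\in t$, let $z(e,t)=z_c(t)$, where $c$ is the vertex of $t$ opposite $e$. If $f$ is another edge of $t$ and $v$ is the common vertex of $e$ and $f$, put
\[
\mu(e,f)=x(f)-z_v(t)={\Pr}_v[f\in I,\ e\notin I].
\]
Inequality \eqref{tri} for the edge $f$ says that $\mu(e,f)\ge z(e,t)$. The next claim bounds the slack of $x$ from below.

\begin{claim}\label{c2}
For every shared edge $e$ and every $K$, respectively,
\begin{align*}
1-x(e)&\ge\sum_{t\in\T(e)}\frac{\pi_t}{\Pi_e}\,z(e,t),\\
\sigma_K(x)&\ge2\sum_{e\text{ critical for }K}\ \sum_{t\in\T(e)}\frac{\pi_t}{\Pi_e}\,\mu(e,f_K(e,t)).
\end{align*}
\end{claim}

\begin{proof}
For nonnegative numbers $\mu_t$, $t\in\T(e)$, we have the implication
\begin{equation}\label{two}
\max_t\mu_t\le L\ \text{ and }\ \sum_t\mu_t\le2L\quad\Longrightarrow\quad\sum_t\pi_t\mu_t\le\Pi_eL .
\end{equation}
Indeed, if $\pi'\ge\pi''$ are the two largest penalties, then $\sum_t\pi_t\mu_t\le(\pi'-\pi'')L+2\pi''L$.

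Let $e=ab$. For $t=(a,b,c)$ put $\mu_t=\mu(e,ac)\ge z(e,t)$. The states of $a$ that avoid $e$ have total probability $1-x(e)$, and each has two edges. So \eqref{two} applies with $L=1-x(e)$ and gives the first inequality.

For the second inequality we use Lemma \ref{cut}. By Claim \ref{c1}, the edges critical for $K$ are vertex-disjoint, the edges $f_K(e,t)$ with $e$ critical lie outside $F$, and none of them arises from two different critical edges. Assign each of these edges $f_K(e,t)$ to its end in $e$.

Fix a critical edge $e=ab$ and put $\mu_t=\mu(e,f_K(e,t))$. Let $N_a$ be the number of edges $f_K(e,t)$ in the state of $a$ if this state avoids $e$, and let $N_a=0$ otherwise. Define $N_b$ in the same way. According as $e$ is assigned to $a$ or to $b$, the sum $\Pr_a[\omega_a\ge2]+\Pr_b[\omega_b\ge2]$ is at least
\[
{\Pr}_a[N_a\ge1]+{\Pr}_b[N_b=2]\qquad\text{or}\qquad{\Pr}_a[N_a=2]+{\Pr}_b[N_b\ge1].
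\]
Assign $e$ so as to get the larger of these two numbers, and call it $L$. The two numbers add up to $\mathbb{E}N_a+\mathbb{E}N_b=\sum_t\mu_t$, and each $\mu_t$ is at most one of them. By \eqref{two}, $L\ge\sum_t\pi_t\mu_t/\Pi_e$. Do this for all critical edges, assign the remaining edges of $\delta(W)$ arbitrarily, and apply Lemma \ref{cut}.
\end{proof}

We now bound the multipliers from below. Let $y(e)$ be the sum of $y_K$ over the pairs $K$ for which $e$ is critical. For $t\in\T(e)$ of type $2$, let $y(e,t)$ be the part of this sum with $f_K(e,t)=m_t$.

\begin{claim}\label{c3}
Every shared edge $e$ satisfies $s_e+2y(e)\ge\Pi_e$. Every $t=(a,b,c)$ of type $2$ with $m_t=bc$ satisfies $2y(ab,t)+2y(ac,t)\ge\Pi_{ab}+\Pi_{ac}$.
\end{claim}

\begin{proof}
We substitute into \eqref{dual} the pseudo-factors of Lemmas \ref{double} and \ref{minus} for $R=\T$. Recall that their slacks are even.

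The only entry of $D_e$ outside $\{0,1\}$ is $D_e(e)=2$. So $\sigma_K(D_e)$ is negative only if $e\in F$ and all other edges of $\delta(W)$ contribute $0$ to it, in which case it equals $-2$. Since $D_e$ vanishes on $f_K(e,t)$, this edge is then outside $F$, and $e$ is critical for $K$. Hence $-\Pi_e\ge\varphi(D_e)\ge-s_e-2y(e)$.

The only entry of $C_t$ outside $\{0,1\}$ is $C_t(bc)=-1$, and $r_{bc}=0$. The slack $\sigma_K(C_t)$ is negative only if $bc\in\delta(W)\setminus F$ and all other edges contribute $0$, in which case it equals $-2$. The other edge $e$ of $t$ in $\delta(W)$ has $C_t(e)=1$, so it then lies in $F$. Thus $e$ is critical for $K$ and $f_K(e,t)=bc$. Hence $-\Pi_{ab}-\Pi_{ac}\ge\varphi(C_t)\ge-2y(ab,t)-2y(ac,t)$.
\end{proof}

All terms of \eqref{dual} are nonnegative at $x$. By Claim \ref{c2}, $\varphi(x)\ge\sum_t\pi_t\Gamma_t$, where
\[
\Gamma_t=\sum_{e\in t\text{ shared}}\frac1{\Pi_e}\Bigl(s_e\,z(e,t)+2\sum_{K:\ e\text{ critical for }K}y_K\,\mu(e,f_K(e,t))\Bigr).
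\]
It remains to check that $\Gamma_t\ge x(m_t)$. If $t$ is of type $1$ with shared edge $e$, then $\mu(e,f)\ge z(e,t)$ and Claim \ref{c3} give $\Gamma_t\ge z(e,t)=x(m_t)$.

Let $t=(a,b,c)$ be of type $2$ with $m_t=bc$. Put $\rho=x(bc)-z_b(t)-z_c(t)$, which is nonnegative by \eqref{tri}. Then $\mu(ab,bc)=z_c(t)+\rho$ and $\mu(ac,bc)=z_b(t)+\rho$. The two parts of Claim \ref{c3} give, in turn,
\[
\Gamma_t\ge z_c(t)+z_b(t)+\rho\Bigl(\frac{2y(ab,t)}{\Pi_{ab}}+\frac{2y(ac,t)}{\Pi_{ac}}\Bigr)\ge z_c(t)+z_b(t)+\rho=x(m_t).
\]
Therefore $w\cdot x\ge0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A $\T$-free $2$-matching $M$ satisfies \eqref{loc}--\eqref{par} with $z_v$ concentrated on $M\cap E(v)$, as explained in the introduction. By convexity, the condition is necessary.

Conversely, let $(x,z)$ satisfy the system. Take $G$ together with a disjoint copy of it, in which $v'$ corresponds to $v$. Join every $v$ to $v'$ by an edge and by a path of length three. Put $\beta=1$ on the inner vertices of these paths and $\beta=2$ elsewhere. Forbid only the triangles of $\T$ in the first copy.

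Let $V_v$ consist of the four vertices of the path from $v$ to $v'$. For a state $I$ of $v$, let $X_v(I)$ consist of both copies of $I$ together with:
\begin{itemize}
\item the middle edge of the path, if $|I|=2$;
\item the middle edge and $vv'$, if $|I|=1$;
\item the two outer edges and $vv'$, if $|I|=0$.
\end{itemize}
Lemma \ref{lift} gives a point of the set $Q$ of the new instance, with the same values of $x$ and of $z_v(t)$ on the first copy.

Take any $w\in\mathbb{R}^E$, extend it by zeros, and let $\nu$ be its minimum over $P(G,\T)$. Every $\T$-free factor of the new instance restricts to a $\T$-free $2$-matching of $G$, so its weight is at least $\nu$. Theorem \ref{core} with threshold $\nu$ gives $w\cdot x\ge\nu$. As $w$ was arbitrary, $x\in P(G,\T)$.
\end{proof}

We record two consequences, proved in Section \ref{deferred}. A \df{certificate} for $w\in\mathbb{R}^E$ consists of numbers $y(S,U)\ge0$ for the pairs in \eqref{par}, numbers $\gamma(t,e)\ge0$ for $e\in t\in\T$, and real numbers $\lambda(v,e)$ for $e\in E(v)$, such that
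\[
\lambda(u,e)+\lambda(v,e)=w(e)+\sum_{t\in\T(e)}\gamma(t,e)\qquad(e=uv\in E).
\]
It gives each state $I$ of $v$ the value
\[
g_v(I)=\sum_{e\in I}\lambda(v,e)+\sum_{(S,U):\ |I\cap S|+[v\in U]\text{ odd}}y(S,U)-\sum_{t\in\T:\ t\cap E(v)=I}\ \sum_{e\in I}\gamma(t,e).
\]

\begin{corollary}\label{minmax}
The maximum of $w(M)$ over the $\T$-free $2$-matchings $M$ equals the minimum of
\[
\sum_{v}\max_I g_v(I)-\sum_{(S,U)}y(S,U)
\]
over all certificates for $w$. The minimum is attained with $O(n^3)$ nonzero numbers $y(S,U)$.
\end{corollary}

The second consequence is an example in which the system can be verified by hand.

\begin{corollary}\label{regular}
Let $G$ be $r$-regular and $(r-1)$-edge-connected, where $r\ge3$. Then there is a probability distribution on the triangle-free $2$-factors of $G$ under which every edge is used with probability $2/r$.
\end{corollary}

Finally we turn to coefficients. The inequality below is built from handles and triangular teeth, like the bipartition inequalities of \cite{CW}, but its handles have different multipliers.

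\begin{proof}[Proof of Theorem \ref{fib}]
Take disjoint triangles $H_i=(a_i,b_i,c_i)$ for $1\le i\le k$. Add the triangles $t_i=(a_{i+2},b_{i+1},c_i)$ for $1\le i\le k-2$. Attach a pendant edge to each of the six vertices that lie on no $t_i$. The graph has no other triangles. Give weight $\theta_i$ to the edges of $H_i$ and to the pendant edges at $H_i$, and weight $\theta_{i+2}$ to the edges of $t_i$. We claim that every triangle-free $2$-matching $M$ satisfies
\begin{equation}\label{fibineq}
w(M)\le4(\theta_1+\dots+\theta_k).
\end{equation}
Call a vertex of $H_i$ \emph{touched} if it is incident to an edge of $M\setminus H_i$, and let it carry the value $\theta_i$. If $H_i$ has $\tau_i$ touched vertices, then $|M\cap H_i|+\tau_i\le4$. One edge of $t_i$ touches vertices of total value at least $\theta_{i+2}$, and two edges touch vertices of total value $2\theta_{i+2}$. So the edges of $M$ outside all $H_i$ weigh at most $\sum_i\theta_i\tau_i$, and \eqref{fibineq} follows.

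Fix $i\le k-2$. We construct several solutions attaining equality. Take all pendant edges. For $j<i$ take the two edges of $t_j$ at $c_j$ and the edge $a_jb_j$. For $i<j\le k-2$ take the two edges of $t_j$ at $a_{j+2}$ and the edge $b_{j+2}c_{j+2}$. Now the vertices of $H_i,H_{i+1},H_{i+2}$ that are not on $t_i$ have degree one. Add a set $J\subseteq t_i$ that is empty, equals $\{b_{i+1}c_i\}$, or has two edges. For each vertex $v$ of $t_i$, lying on $H_j$, add:
\begin{itemize}
\item the two edges of $H_j$ at $v$, if $\deg_J(v)=0$;
\item any one edge of $H_j$, if $\deg_J(v)=1$;
\item the edge of $H_j$ opposite $v$, if $\deg_J(v)=2$.
\end{itemize}
Every choice gives a triangle-free $2$-matching for which all the estimates above are tight.

Let $\alpha\cdot x\le\alpha_0$ hold with equality at all these solutions. The choices with $|J|=2$ show that $\alpha$ has a constant value $\kappa_j$ on $H_j$ for $j=i,i+1,i+2$, and then a constant value $\eta$ on $t_i$. Put $\kappa=\kappa_i+\kappa_{i+1}+\kappa_{i+2}$. Comparing $|J|=2,1,0$ gives
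\[
2\eta+\kappa=\eta+\kappa+\kappa_{i+2}=2\kappa .
\]
Hence $\kappa_{i+2}=\kappa_{i+1}+\kappa_i$.

The polytope is full-dimensional and the bound \eqref{fibineq} is attained. So \eqref{fibineq} is a positive combination of facet-defining inequalities, each of which is tight wherever \eqref{fibineq} is. Each of them satisfies the recurrence for all $i$, and one of them has $\kappa_1>0$. The polytope is down-monotone, so only the facets $-x(e)\le0$ have a negative coefficient. The chosen facet therefore has $\kappa_2\ge0$, and $\kappa_k=\theta_{k-2}\kappa_1+\theta_{k-1}\kappa_2\ge\theta_{k-2}\kappa_1$.
\end{proof}

\section{Deferred proofs}\label{deferred}

\begin{proof}[Proof of Lemma \ref{lift}]
A copy of $e$ has probability $x(e)$ at both of its ends. An edge inside $V_v$ also has the same probability at both ends, since both distributions come from $z_v$. This defines $x'$ and proves \eqref{loc}.

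Let $S'\subseteq E'$ and let $U'\subseteq V'$ have odd size. Let $S$ consist of the edges of $G$ with an odd number of copies in $S'$, and let $U=\{v:|U'\cap V_v|\text{ is odd}\}$. Then $|U|$ is odd. The term of a vertex $v$ in \eqref{par} is the probability that $|I\cap S|+[v\in U]$ is odd. Edges inside $V_v$ are counted twice in the following sum, so
\[
\sum_{u\in V_v}\bigl(|X_v(I)\cap E'(u)\cap S'|+[u\in U']\bigr)\equiv|I\cap S|+[v\in U]\pmod 2 .
\]
Whenever the right side is odd, some summand on the left is odd. Hence the terms of the vertices of $V_v$ for $(S',U')$ add up to at least the term of $v$ for $(S,U)$. Summing over $v$ proves \eqref{par} in $G'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minmax}]
By Theorem \ref{main} the maximum equals that of $w\cdot x$ subject to \eqref{loc}--\eqref{par}. Dualize the equations $\sum_{I\ni e}z_v(I)=x(e)$, the inequalities \eqref{tri} and the inequalities \eqref{par} with multipliers $\lambda$, $\gamma$ and $y$. Keep the condition that each $z_v$ is a distribution.

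The coefficients of the free variables $x(e)$ vanish exactly when the multipliers form a certificate. The Lagrangian is then $\sum_v\sum_I z_v(I)g_v(I)-\sum y(S,U)$, and its maximum over $z$ is the stated expression. Strong duality gives the formula. A basic dual solution has at most as many nonzero entries as there are primal variables, which is $O(n^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regular}]
Let $z_v$ be uniform on the pairs of edges at $v$. Then \eqref{loc} holds with $x\equiv2/r$, and \eqref{tri} holds because $2/\binom r2\le2/r$.

Given $S$, put $k_v=\min\{|E(v)\cap S|,|E(v)\setminus S|\}$. Then $p_v(S)=\psi(k_v)$, where $\psi(k)=k(r-k)/\binom r2$, and $\psi(k_v)\le2/3$. This proves \eqref{par} for $|U|\ge3$.

For $U=\{v\}$ we need $\psi(k_v)\le\sum_{u\ne v}\psi(k_u)$. The function $\psi$ is increasing and concave on $[0,r/2]$, with $\psi(0)=0$. So it suffices to show that $\sum_u k_u\ge2k_v$. Color the edges of $S$ red and the other edges blue. Give each vertex the majority color of its edges, breaking ties arbitrarily. Exactly $k_u$ edges at $u$ then differ in color from $u$.

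If all vertices have the same color, each such edge is counted at both of its ends, and the bound follows. Otherwise each edge of the cut between the two color classes is counted at one end. This cut has at least $2\lfloor r/2\rfloor\ge2k_v$ edges, since all cuts are even when $r$ is even.

By Theorem \ref{main}, $x$ is a convex combination of triangle-free $2$-matchings. They are all $2$-factors, because $x(E(v))=2$ for every $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
A.~Adamaszek, M.~Mnich, and K.~Paluch.
New approximation algorithms for $(1,2)$-TSP.
In {\em Proc. ICALP 2018}, pages 9:1--9:14.

\bibitem{Berczi}
K.~B\'erczi.
The triangle-free 2-matching polytope of subcubic graphs.
Technical report, Egerv\'ary Research Group, 2012.

\bibitem{Bosch54}
M.~Bosch-Calvo, M.~Garg, F.~Grandoni, F.~Hommelsheim, A.~Jabal Ameli, and A.~Lindermayr.
A 5/4-approximation for two-edge connectivity.
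In {\em Proc. STOC 2025}, pages 653--664.

\bibitem{BGKN}
M.~Bosch-Calvo, F.~Grandoni, Y.~Kobayashi, and T.~Noguchi.
A PTAS for weighted triangle-free 2-matching.
arXiv:2603.09144, 2026.

\bibitem{CP}
G.~Cornu\'ejols and W.~Pulleyblank.
A matching problem with side conditions.
{\em Discrete Mathematics}, 29:135--159, 1980.

\bibitem{CW}
W.~H. Cunningham and Y.~Wang.
Restricted 2-factor polytopes.
{\em Mathematical Programming}, 87:87--111, 2000.

\bibitem{Edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
{\em Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{Hart84}
D.~Hartvigsen.
{\em Extensions of Matching Theory}.
PhD thesis, Carnegie-Mellon University, 1984.

\bibitem{Hart24}
D.~Hartvigsen.
Finding triangle-free 2-factors in general graphs.
{\em Journal of Graph Theory}, 106(3), 2024.

\bibitem{HL}
D.~Hartvigsen and Y.~Li.
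Polyhedron of triangle-free simple 2-matchings in subcubic graphs.
{\em Mathematical Programming}, 138:43--82, 2013.

\bibitem{Jer}
R.~G. Jeroslow.
On defining sets of vertices of the hypercube by linear inequalities.
{\em Discrete Mathematics}, 11:119--124, 1975.

\bibitem{Kob}
Y.~Kobayashi.
Weighted triangle-free 2-matching problem with edge-disjoint forbidden triangles.
{\em Mathematical Programming}, 192:675--702, 2022.

\bibitem{KN}
Y.~Kobayashi and T.~Noguchi.
Validating a PTAS for triangle-free 2-matching via a simple decomposition theorem.
In {\em Proc. SOSA 2025}, pages 281--289. arXiv:2410.17508.

\bibitem{NT}
T.~Noguchi and T.~Terao.
A PTAS for square-free 2-matching.
arXiv:2612.02081, 2026.

\bibitem{Paluch}
K.~Paluch.
Triangle-free 2-matchings.
arXiv:2311.13590, 2023.

\bibitem{Roth}
T.~Rothvoss.
The matching polytope has exponential extension complexity.
{\em Journal of the ACM}, 64(6):41:1--41:19, 2017.

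\bibitem{Schrijver}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Vorn}
O.~Vornberger.
Easy and hard cycle covers.
Technical report, Universit\"at Paderborn, 1980.

\end{thebibliography}

\end{document}
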